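\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sprays with inelastic collisions and dominating coagulation]{Weak solutions to the Navier--Stokes--Vlasov--Boltzmann system with inelastic collisions and dominating coagulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global weak solutions are constructed, in three space dimensions and for large data, for the kinetic equation of a spray whose droplets coalesce, rebound inelastically, or break when they collide, coupled to the incompressible Navier--Stokes equations. The main assumptions are that gentle collisions lead to coalescence with positive probability and that coalescence outweighs breakage. They are met by O'Rourke's collision model and, without the fluid, by the inelastic Boltzmann equation for adhesive hard spheres, however small the sticking threshold. No entropy or $L^p$ bound is required of the initial distribution. The gain and loss terms are globally integrable, so that the equation holds without renormalization. The proof combines a bound on the total number of collisions with a weak compactness method in $L^1$.
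\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fuel sprays, rain clouds, and planetary dust consist of many particles which move, possibly through a gas, and collide. Since the work of Williams \cite{Will58}, they have been described by a kinetic equation for the particles, coupled to a fluid equation by the drag force. Unlike molecules, such particles lose kinetic energy when they meet, and the outcome depends on the violence of the impact. A gentle collision tends to end in \emph{coalescence}, and a harder one in an \emph{inelastic rebound} or in \emph{collision-induced breakage}. Collision operators combining several of these outcomes are standard in spray computations \cite{AOB89, ORou81} and in the physics of granular gases \cite{OsBr23, SAST04}, but little is known about the corresponding spatially inhomogeneous equations.

In this article we study the existence of global solutions for large data. The position $x$ ranges in $\Omega=\R^3$ or $\Omega=\mathbb{T}^3$. The state of a particle is $y=(m,v)\in Y:=\M\times\R^3$, where $v$ is its velocity and $m$ its mass. The set $\M$ is either $(0,\infty)$ with the Lebesgue measure or $\mathbb{N}=\{1,2,\dots\}$ with the counting measure. The distribution function $f=f(t,x,y)\ge 0$ and the gas velocity $U=U(t,x)$ solve
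\begin{subequations}\label{sys}
\begin{align}
\partial_t f + v\cdot\nabla_x f + \dv_v(Ff) & = Q(f)\,, \qquad F:=\kappa(m)(U-v)\,, \label{sys1}\\
\partial_t U + \dv(U\otimes U) - \Delta U + \nabla p & = - \int_Y mFf\ dy\,, \qquad \dv U=0\,, \label{sys2}\\
(f,U)(0) & = (f^{in},U^{in})\,. \label{sys3}
\end{align}
\end{subequations}
Writing $f_*=f(y_*)$, the collision operator is defined by
\begin{subequations}\label{Q}
\begin{equation}
\int_Y \phi\, Q(f)\ dy := \int_Y\int_Y \zeta_\phi(y,y_*) K(y,y_*) f f_*\ dy_*dy\,,
\end{equation}
where
\begin{equation}
\zeta_\phi(y,y_*) := \int_Y \phi(z)\, b(dz;y,y_*) - \phi(y)\,.
\end{equation}
\end{subequations}
Here $\kappa\ge 0$ is the drag coefficient, the choice $\kappa\equiv0$ describing particles in vacuum, and $K$ is the collision kernel. The products of a collision between $y$ and $y_*$ are distributed, on average, according to the measure $b(\cdot\,;y,y_*)+b(\cdot\,;y_*,y)$. We think of $b(\cdot\,;y,y_*)$ as the share of the products attributed to $y$. The way the products are shared does not affect $Q$. Collisions conserve mass and do not create kinetic energy; that is,
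\begin{equation}
\zeta_m(y,y_*)+\zeta_m(y_*,y)=0\,, \qquad \zeta_{m|v|^2}(y,y_*)+\zeta_{m|v|^2}(y_*,y)\le 0\,. \label{cons}
\end{equation}

The model case is that of spherical particles, for which
\begin{equation}
K(y,y_*) = \big(m^{1/3}+m_*^{1/3}\big)^2 |v-v_*|\,. \label{hs}
\end{equation}
To describe their collisions, we set
\begin{equation*}
u:=v-v_*\,, \qquad \mu:=\frac{mm_*}{m+m_*}\,, \qquad \eta:=\mu|u|^2\,, \qquad v_c:=\frac{mv+m_*v_*}{m+m_*}\,.
\end{equation*}
A parameter $\omega$ is drawn with a law $P(d\omega)=P(d\omega;y,y_*)$, symmetric in $(y,y_*)$. If the particles separate, then they do so with a relative velocity $u'$, and the velocity of the first one becomes $v':=v_c+m_*u'/(m+m_*)$. We consider two rules.
\begin{itemize}
\item[(R1)] \emph{Inelastic hard spheres:} $\omega\in\mathbb{S}^2$, $P(d\omega)=|u\cdot\omega|\,d\omega/(2\pi|u|)$ (uniform if $u=0$), and $u'=u-(1+r)(u\cdot\omega)\omega$. The restitution coefficient $r=r(m,m_*,|u\cdot\omega|)\in[0,1]$ is measurable and symmetric in $(m,m_*)$. Note that $(u\cdot\omega)^2/|u|^2$ is uniformly distributed in $(0,1)$.
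\item[(R2)] \emph{Grazing droplets:} $\omega\in(0,1)$, $P$ has a density bounded by a constant $k_0\ge1$, and $u'=\omega u$.
\end{itemize}
With probability $E=E(y,y_*,\omega)$ the particles coalesce. With probability $S=S(y,y_*,\omega)$ they separate and the lighter one shatters. Otherwise they rebound intact. The functions $E$ and $S$ are measurable and symmetric in $(y,y_*)$, with $E+S\le1$, and we take $S\equiv0$ when $\M=\mathbb{N}$. The relative masses of the fragments are distributed according to a measure $B$ on $(0,1)$ with $\int\xi B(d\xi)=1$, and we put $\beta_{s}:=\int\xi^{s}B(d\xi)$. Let $\vartheta$ be equal to $1$, $1/2$, or $0$ when $m<m_*$, $m=m_*$, or $m>m_*$, respectively. Attributing the merged particle to the heavier parent, we obtain
\begin{equation}
\begin{split}
\int_Y \phi(z)\, b(dz;y,y_*) = \int \Big[ & (1-\vartheta)E\,\phi(m+m_*,v_c) + (1-E-\vartheta S)\,\phi(m,v') \\
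& + \vartheta S\int_0^1\phi(\xi m,v')\,B(d\xi)\Big] P(d\omega)\,.
\end{split}\label{bhs}
\end{equation}

On the one hand, global weak solutions to coupled systems of the form \eqref{sys} are known for $Q=0$ \cite{BDGM09, Hamd98} and for linear operators $Q$ modelling spontaneous breakup \cite{GaYu20, YaYu18}. With a quadratic collision operator, smooth solutions are constructed locally in time in \cite{Math10} for an inviscid gas. On the other hand, in the absence of the gas, the spatially homogeneous equation is studied in \cite{ELM04, RoVi01} for coalescence, and in \cite{FoMi05} for a combination of elastic, inelastic, and coalescing collisions. For the inhomogeneous equation with large data, the theory of DiPerna and Lions \cite{DiLi89} rests on the $H$-theorem, which fails for dissipative collisions. Broizat \cite{Broi10} replaces it with the propagation of an $L^p$-norm and obtains renormalized solutions for a kinetic model with coalescence and linear fragmentation, but without rebounds. For the inelastic Boltzmann equation, the results surveyed in \cite{CHMR20} concern one space dimension \cite{BePu01}, data close to vacuum \cite{Alon09}, weakly inhomogeneous data with a heat bath \cite{Tris16}, or delocalized collisions \cite{EsPe91}. To our knowledge, global existence for large data has remained open for \eqref{sys} with coalescence and inelastic rebounds, even when $\kappa\equiv0$.

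We solve this problem with the help of an idea of Giri and Lauren\c{c}ot \cite{GiLa21}. For the spatially homogeneous coagulation equation with collision-induced breakage, they observe that, when coagulation dominates, the number of particles or a negative moment of the mass decreases on average in collisions between small particles. The singular part of the collision term then has a sign. In our setting, we add the kinetic energy to these moments and obtain a weight of which \emph{every} collision dissipates a definite amount. The total number of collisions is therefore bounded. The main new step is to turn this bound into compactness without an $H$-theorem. We use an entropy with the slowly varying derivative $\min\{1,L^{-1}\log_+(\cdot)\}$, whose production per collision vanishes as $L\to\infty$. This gives the uniform integrability of $f$. It also shows that the collisions of particles located where $f$ is large make a negligible net contribution to the weak formulation, which removes the need for renormalized solutions.

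Two further ingredients are borrowed. Changing variables from an incoming to an outgoing particle while the partner is kept fixed is the device behind the cancellation lemma of \cite{ADVW00} and the estimates for coagulation in \cite{ELM04, LaMi02}. The damping of the collision operator and the use of velocity averages follow \cite{DiLi89}.

\bigskip

The paper is organized as follows. The assumptions are listed in the rest of this introduction, and the results are stated in Section~\ref{secM}. The general existence theorem is proved in Section~\ref{sec2}. Its assumptions are checked for the model \eqref{hs}--\eqref{bhs} in Section~\ref{sec3}.

\bigskip

We fix $\alpha>1$ and $a\ge1$ and define, for $y\in Y$,
\begin{equation*}
V(y):=(1+m^{2/3})(1+|v|)\,, \qquad W(y):=a+m^{-\alpha}+m+m|v|^2\,.
\end{equation*}
We assume that $K$ and $\kappa$ are continuous and that there are $k_1,k_2>0$ such that
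\begin{equation}
0\le K(y,y_*)=K(y_*,y)\le k_1V(y)V(y_*)\,, \qquad 0\le\kappa(m)\le k_2m^{-2/3}\,. \label{h1}
\end{equation}
This includes \eqref{hs} and Stokes' law $\kappa(m)=k_2m^{-2/3}$. Next, $b$ is a non-negative Borel kernel, and coagulation dominates in the following sense: there is $d_0>0$ such that, for all $(y,y_*)\in Y^2$,
\begin{subequations}\label{h2}
\begin{align}
b(Y;y,y_*) & \le 1\,, \label{h2a}\\
D(y,y_*):=-\zeta_W(y,y_*)-\zeta_W(y_*,y) & \ge d_0\,. \label{h2b}
\end{align}
\end{subequations}
We finally need a qualitative non-concentration property. For each $\varepsilon\in(0,1)$ there are a kernel $0\le b_\varepsilon\le b$ and a constant $\Lambda_\varepsilon\ge1$ such that, for all $(y,y_*)\in Y^2$ and all Borel sets $A\subset Y$,
\begin{subequations}\label{h3}
\begin{gather}
(b-b_\varepsilon)(Y;y,y_*)\le\varepsilon D(y,y_*)\,, \label{h3a}\\
W(z)\le\Lambda_\varepsilon W(y) \quad\text{ for } b_\varepsilon(\cdot\,;y,y_*)\text{-a.e. } z\,, \label{h3b}\\
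\int_Y K(z,y_*)\,b_\varepsilon(A;z,y_*)\ dz\le\Lambda_\varepsilon\int_A K(z,y_*)\ dz\,. \label{h3c}
\end{gather}
\end{subequations}
Nothing is assumed on the growth of $\Lambda_\varepsilon$ as $\varepsilon\to0$.

\begin{remark}\label{rem1}
If $A$ is negligible, then \eqref{h3a} and \eqref{h3c} show that, for each $y_*$, $K(y,y_*)b(A;y,y_*)=0$ for a.e. $y$. Hence, when $Kff_*\in L^1(Y^2)$, formula \eqref{Q} defines a function $Q(f)\in L^1(Y)$, and $\|Q(f)\|_1\le2\|Kff_*\|_1$ by \eqref{h2a}.
\end{remark}

\noindent\textbf{Notation.} We set $Z:=\Omega\times Y$, $Z_t:=(0,t)\times Z$, and $\Sigma_t:=(0,t)\times\Omega\times Y^2$, and omit the product measures in integrals over these sets. The letter $\cO$ stands for an arbitrary bounded open subset of $\Omega$. When $\M=\mathbb{N}$, functions in $C_c^1(Z)$ vanish for all but finitely many $m$. We denote by $\mathcal{V}$ the space of smooth, compactly supported, divergence-free vector fields on $\Omega$, and by $H$ its closure in $L^2(\Omega)^3$. The subscript $w$ indicates the weak topology.

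\section{Main results}\label{secM}

We begin with the general existence result.

\begin{theorem}[Existence: general collisions]\label{th1}
Assume \eqref{cons}, \eqref{h1}, \eqref{h2}, and \eqref{h3}. Consider $U^{in}\in H$ and a measurable function $f^{in}\ge0$ such that
\begin{equation}
\varrho:=\int_Z Wf^{in}+\|U^{in}\|_2^2<\infty\,. \label{in}
\end{equation}
Then \eqref{sys} has a global weak solution $(f,U)$ in the following sense.
\begin{itemize}
\item[(a)] $0\le f\in C([0,\infty),L^1(\cO\times Y)_w)$ for all $\cO$, $U\in C([0,\infty),H_w)$, and
\begin{equation}
\sup_{t\ge0}\int_Z Wf(t)\le\varrho\,, \qquad d_0\int_{\Sigma_\infty}Kff_*\le\int_{\Sigma_\infty}DKff_*\le2\varrho\,. \label{a1}
\end{equation}
\item[(b)] For all $t\ge0$, there holds $\int_Z mf(t)\le\int_Z mf^{in}$ and
\begin{equation}
\begin{split}
\int_Z m|v|^2f(t)+\|U(t)\|_2^2 & +2\int_0^t\|\nabla U\|_2^2\ ds+2\int_{Z_t}m\kappa|U-v|^2f \\
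& \le\int_Z m|v|^2f^{in}+\|U^{in}\|_2^2\,.
\end{split}\label{a2}
\end{equation}
\item[(c)] For all $t\ge0$, $\phi\in C_c^1(Z)$, and $\psi\in\mathcal{V}$,
\begin{align}
\int_Z\phi\,[f(t)-f^{in}] & =\int_{Z_t}(v\cdot\nabla_x\phi+F\cdot\nabla_v\phi)f+\int_{\Sigma_t}\zeta_\phi Kff_*\,, \label{a3}\\
\int_\Omega\psi\cdot[U(t)-U^{in}] & =\int_0^t\int_\Omega(U\otimes U-\nabla U):\nabla\psi-\int_{Z_t}mF\cdot\psi\,f\,. \label{a4}
\end{align}
\end{itemize}
\end{theorem}

When $\M=\mathbb{N}$, condition \eqref{in} just means that mass and energy are finite. When $\M=(0,\infty)$, it also requires a negative moment in $m$, as in \cite{GiLa21}. In contrast to \cite{Broi10, DiLi89}, $f^{in}$ need not belong to $L^p$ or $L\log L$.

We next turn to the model \eqref{hs}--\eqref{bhs}. We introduce the mean probabilities of coalescence and shattering, and the mean loss of $m|v|^2$ in a collision:
\begin{equation*}
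\bar E:=\int E\,P(d\omega)\,, \qquad \bar S:=\int S\,P(d\omega)\,, \qquad I:=\mu\int\big[|u|^2-(1-E)|u'|^2\big]P(d\omega)\ge0\,.
\end{equation*}

\begin{theorem}[Existence: spherical particles]\label{th2}
Let $K$ and $b$ be given by \eqref{hs} and \eqref{bhs}, with either \textup{(R1)} or \textup{(R2)}, and let $\kappa$ be as in \eqref{h1}. Assume that $\beta_{-\alpha}<\infty$ and that there are $\eta_0>0$ and $\delta\in(0,1)$ such that
\begin{subequations}\label{c}
\begin{align}
\bar E & \ge\delta\min\{1,\mu\} && \text{ if } \eta\le\eta_0\,, \label{c1}\\
I & \ge\delta\log(1+\eta) && \text{ if } \eta>\eta_0\,, \label{c2}\\
(\beta_0-1)\bar S & \le(1-\delta)\bar E && \text{ in } Y^2\,, \label{c3}\\
(\beta_{-\alpha}-1)\bar S & \le(1-\delta)\bar E && \text{ if } \min\{m,m_*\}\le\delta\,. \label{c4}
\end{align}
\end{subequations}
Then the assumptions of Theorem~\ref{th1} hold for some $a\ge1$. In particular, \eqref{sys} has a global weak solution for all initial data satisfying \eqref{in}.
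\end{theorem}

Conditions \eqref{c3} and \eqref{c4} are the counterparts of the lower bound on the coalescence probability in \cite{GiLa21}, and they are void when there is no breakage. Condition \eqref{c2} always holds for (R2), since then
\begin{equation*}
I\ge\eta\int(1-\omega)P(d\omega)\ge\frac{\eta}{4k_0}\,.
\end{equation*}
For (R1) it holds if $\sup r<1$, since $I\ge(1-\sup r^2)\eta/2$, and also if $\inf\bar E>0$, since $I\ge\bar E\eta$.

Let us illustrate Theorem~\ref{th2} with two models, starting with sprays.

\begin{corollary}\label{cor1}
Consider \eqref{hs}--\eqref{bhs} with \textup{(R2)}, $S\equiv0$, Stokes' drag, and
\begin{equation}
E\ge\min\left\{1,\frac{c}{\min\{m,m_*\}^{1/3}|u|^2}\right\} \label{bs}
\end{equation}
for some $c>0$. Then \eqref{sys} has a global weak solution for all initial data satisfying \eqref{in}.
\end{corollary}

Indeed, $\min\{m,m_*\}\le2\mu$, so that $E\ge\min\{1,c\mu^{2/3}/2\}$ for $\eta\le1$, which gives \eqref{c1}. Corollary~\ref{cor1} covers O'Rourke's collision model \cite{AOB89, ORou81}. There, $E$ is the efficiency of Brazier-Smith, Jennings, and Latham \cite{BJL72}, which does not depend on $\omega$ and satisfies \eqref{bs}. The normalized impact parameter $\lambda\in(0,1)$ has density $2\lambda$, the droplets separate when $\lambda>\sqrt{E}$, and then $\omega=(\lambda-\sqrt E)/(1-\sqrt E)$. The conditional density of $\omega$ is thus at most $2$.

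The second model is a granular gas of adhesive particles in vacuum.

\begin{corollary}\label{cor2}
Consider \eqref{hs}--\eqref{bhs} with \textup{(R1)}, $S\equiv0$, and $\kappa\equiv0$. Assume that one of the following holds for some $c>0$:
\begin{itemize}
\item[(i)] $\sup r<1$, and $E=1$ whenever $\mu|u|^2\le c$;
\item[(ii)] $\sup r<1$, and $E=1$ whenever $\mu(u\cdot\omega)^2\le c\min\{1,\mu\}$;
\item[(iii)] $r$ is arbitrary and $E\ge c$.
\end{itemize}
Then, for each $f^{in}\ge0$ with $Wf^{in}\in L^1(Z)$, the equation $\partial_tf+v\cdot\nabla_xf=Q(f)$ has a global weak solution $f\in C([0,\infty),L^1(Z))$ with $f(0)=f^{in}$. Moreover, $f(t,x+tv,y)$ converges in $L^1(Z)$ as $t\to\infty$.
\end{corollary}

In all three cases \eqref{c1} holds with $\eta_0=c$. For (ii), this is because $(u\cdot\omega)^2/|u|^2$ is uniformly distributed. Existence thus follows from Theorem~\ref{th2}. The strong continuity and the convergence follow from Duhamel's formula, since $Q(f)\in L^1(Z_\infty)$ by \eqref{a1} and Remark~\ref{rem1}. Case~(i) with $\M=\mathbb{N}$ includes the collision rule of \cite{OsBr23} whenever the adhesion barriers are bounded from below.

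\begin{remark}
The constant $c$ in Corollary~\ref{cor2} may be arbitrarily small, but the purely inelastic case $E\equiv0$ violates \eqref{h2b} and is not covered. Neither are collisions which produce more than two particles on average. We also make no claim about uniqueness, or about equality in the mass inequality of Theorem~\ref{th1}~(b), that is, the absence of gelation.
\end{remark}

\section{Existence: general collisions}\label{sec2}

Throughout this section, the assumptions of Theorem~\ref{th1} are in force. The letter $C$ denotes positive constants depending only on $\alpha$, $a$, $k_1$, $k_2$, $d_0$, and $\varrho$. Any further dependence is displayed.

Since $|v|=m^{-1/2}(m|v|^2)^{1/2}$ and $m^{2/3}|v|=m^{1/6}(m|v|^2)^{1/2}$, we have
\begin{equation}
V\le4W^\gamma\,, \qquad \gamma:=\max\left\{\frac23,\frac{1+\alpha}{2\alpha}\right\}<1\,. \label{VW}
\end{equation}
We set $G:=W^{-5}$. Then $VG\le CV^{-4}$ by \eqref{VW}, and $2\sqrt m|v|\le W$. Together with \eqref{h1}, this gives
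\begin{equation}
VG\in L^1(Y)\,, \qquad |\nabla_v\log G|\le5\sqrt m\,, \qquad m\kappa(1+|v|)\le k_2V\,, \qquad \kappa\le k_2W\,. \label{G}
\end{equation}

Let $(\psi_j)_{j\ge1}$ be a sequence in $\mathcal{V}$ which is orthonormal in $H$ and spans a dense subspace of $\mathcal{V}$ for the norm of $H^3(\Omega)^3$. Let $H_n$ be the span of $\psi_1,\dots,\psi_n$. Let $\chi:\R^3\to[0,1]$ be the square of a smooth function with compact support in the open unit ball, with $\chi(v)=1$ for $|v|\le1/2$. For $n\ge2$ we put $\chi_n(v):=\chi(v/n)$, so that $|\nabla\chi_n|\le C\sqrt{\chi_n}/n$, and
\begin{equation*}
Y_n:=\{y\in Y:\ 1/n\le m\le n\,,\ |v|<n\}\,, \qquad Q_n(f):=\frac{\mathbf{1}_{Y_n}Q(f)}{1+n^{-1}\int_Yf\,dy}\,.
\end{equation*}
With $F_n:=\kappa\chi_n(U_n-v)$, the approximate system reads
\begin{subequations}\label{app}
\begin{gather}
\cT_nf_n:=\partial_tf_n+v\cdot\nabla_xf_n+\dv_v(F_nf_n)=Q_n(f_n)\,, \label{app1}\\
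\frac{d}{dt}\int_\Omega U_n\cdot\psi=\int_\Omega(U_n\otimes U_n-\nabla U_n):\nabla\psi-\int_ZmF_n\cdot\psi\,f_n\,, \qquad \psi\in H_n\,. \label{app2}
\end{gather}
\end{subequations}
The initial data are $f_n(0)=f^{in}\mathbf{1}_{Y_n}$ and the orthogonal projection $U_n(0)$ of $U^{in}$ on $H_n$. Functions on $\Omega\times Y_n$ are extended by zero to $Z$.

\begin{proposition}\label{pr1}
There are $U_n\in C^1([0,n],H_n)$ and $0\le f_n\in C([0,n],L^1(\Omega\times Y_n))$ which solve \eqref{app}, equation \eqref{app1} being satisfied in the mild sense, that is, along characteristics.
\end{proposition}

\begin{proof}
Let $X:=L^1(\Omega\times Y_n)$. As $K$ is bounded on $Y_n^2$, Remark~\ref{rem1} shows that $\mathbf{1}_{Y_n}Q$ is a bounded quadratic map on $L^1(Y_n)$. Thanks to its denominator, $Q_n$ is then globally Lipschitz continuous on the positive cone of $X$. On this cone we also have $Q_n(f)+n(\sup_{Y_n^2}K)f\ge0$, and $\int_ZQ_n(f)\le0$ by \eqref{h2a}.

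Given $\hat U\in C([0,n],H_n)$, the flow of the field $(v,\kappa\chi_n(\hat U-v))$ leaves $\Omega\times Y_n$ invariant. It transports densities by positive isometries of $X$, which depend continuously on $\hat U$ and on the initial and final times for the strong operator topology. By Picard iteration, \eqref{app1} with $\hat U$ in place of $U_n$ has a unique non-negative mild solution $f[\hat U]\in C([0,n],X)$, and $\|f[\hat U](t)\|_1\le\|f^{in}\|_1$. By Duhamel's formula and Gronwall's lemma, $f[\hat U]$ depends continuously on $\hat U$.

Now let $\tilde U$ solve the ordinary differential equation \eqref{app2} with $f[\hat U]$ in place of $f_n$ and $\kappa\chi_n(\tilde U-v)$ in place of $F_n$. Taking $\psi=\tilde U(t)$ and using $(v-\tilde U)\cdot\tilde U\le|v|^2/4$, we find $\frac{d}{dt}\|\tilde U\|_2^2\le C(n)$. Hence $\tilde U$ exists on $[0,n]$ and is bounded in $C^1([0,n],H_n)$ independently of $\hat U$. The map $\hat U\mapsto\tilde U$ is therefore continuous on $C([0,n],H_n)$ with relatively compact range, and Schauder's theorem provides a fixed point.
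\end{proof}

We shall use the notation
\begin{gather*}
N_n:=\int_Yf_n\ dy\,, \qquad J_n:=\frac{Kf_nf_{n,*}}{1+N_n/n}\,, \qquad \cD_n(t):=\int_Zm\kappa\chi_n|U_n(t)-v|^2f_n(t)\,, \\
\sigma_n:=\dv_vF_n+F_n\cdot\nabla_v\log G\,.
\end{gather*}
From now on, $T>0$ is arbitrary and $n\ge\max\{2,T\}$.

\subsection{The number of collisions}

\begin{lemma}\label{le1}
For $t\in[0,n]$,
\begin{equation}
\int_ZWf_n(t)+\|U_n(t)\|_2^2+2\int_0^t\big(\|\nabla U_n\|_2^2+\cD_n\big)\,ds+\frac12\int_{\Sigma_t}DJ_n\le\varrho\,. \label{e1}
\end{equation}
The inequalities of Theorem~\ref{th1}~(b) hold for $(f_n,U_n)$, with $\kappa\chi_n$ in place of $\kappa$. Furthermore,
\begin{equation}
\int_{\Sigma_T}J_n\le\frac{2\varrho}{d_0}\,, \qquad \int_{Z_T}|\sigma_n|f_n\le C(T)\,, \label{e2}
\end{equation}
and, for any measurable function $g$ with $0\le g\le f_n(t)$,
\begin{equation}
\int_Zm|F_n(t)|g\le\left(k_2\cD_n(t)\int_ZVg\right)^{1/2}\,. \label{e3}
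\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in\{W,m,m|v|^2\}$, removing the factor $\mathbf{1}_{Y_n}$ from the gain term increases $\int_Z\phi\,Q_n(f_n)$. By the symmetry of $J_n$,
\begin{equation*}
\int_Z\phi\,Q_n(f_n)\le\frac12\int_{\Omega\times Y^2}\big[\zeta_\phi(y,y_*)+\zeta_\phi(y_*,y)\big]J_n\,.
\end{equation*}
The bracket equals $-D$ for $\phi=W$ and is non-positive in the two other cases by \eqref{cons}. The drag contributes $2\int_Zmv\cdot F_nf_n$ to the derivative of $\int_Zm|v|^2f_n$, and $-2\int_ZmU_n\cdot F_nf_n$ to that of $\|U_n\|_2^2$. These two terms add up to $-2\cD_n$. This proves \eqref{e1} and the mass and energy inequalities.

The first bound in \eqref{e2} follows from \eqref{h2b} and \eqref{e1}. Next, $1/n\le\sqrt m$ in $Y_n$, so that \eqref{G} gives
\begin{equation*}
|\sigma_n|\le3\kappa+C\kappa\sqrt{m\chi_n}\,|U_n-v|\le C\big(W+m\kappa\chi_n|U_n-v|^2\big) \quad\text{ in } \Omega\times Y_n\,,
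\end{equation*}
whence the second bound. Finally, \eqref{e3} follows from the Cauchy--Schwarz inequality and $m\kappa\le k_2V$.
\end{proof}

\subsection{Uniform integrability}

For an integer $L\ge1$ and $h\ge0$, we set
\begin{equation*}
\ell_L(h):=\min\left\{1,\frac{\log_+h}{L}\right\}\,, \qquad \Phi_L(h):=\int_0^h\ell_L(s)\ ds\,.
\end{equation*}
Since $0\le s\ell_L'(s)\le1/L$ and $\ell_L=1$ on $[e^L,\infty)$, there holds, for $h,h'\ge0$,
\begin{subequations}\label{l}
\begin{gather}
0\le h\ell_L(h)-\Phi_L(h)\le\frac hL\,, \qquad 0\le h(1-\ell_L(h))\le h-\Phi_L(h)\le e^L\,, \label{l1}\\
h\,\big(\ell_L(h')-\ell_L(h)\big)_+\le\frac{h'}{L}\,. \label{l2}
\end{gather}
\end{subequations}
The last inequality comes from $\log_+(h'/h)\le h'/h$. We define $\ell_{n,L}:=\ell_L(f_n/G)$ and
\begin{equation*}
q_{n,L}:=G\,\Phi_L(f_n/G)\,, \qquad g_{n,L}:=f_n-q_{n,L}\,, \qquad \tilde f_{n,L}:=\frac{(1-\ell_{n,L})f_n}{1+N_n/n}\,.
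\end{equation*}
By \eqref{l1},
\begin{equation}
0\le q_{n,L}\le\ell_{n,L}f_n\,, \qquad 0\le\tilde f_{n,L}\le g_{n,L}\le\min\{f_n,e^LG\}\,. \label{tr}
\end{equation}
The function $\Phi_L$ is $C^1$ and Lipschitz continuous, and $\cT_nG=\sigma_nG$. The chain rule along characteristics thus gives
\begin{equation}
\cT_nq_{n,L}=\ell_{n,L}Q_n(f_n)-R_{n,L}\,, \qquad R_{n,L}:=\sigma_n\big(\ell_{n,L}f_n-q_{n,L}\big)\,, \label{ren}
\end{equation}
and it follows from \eqref{e2} and \eqref{l1} that
\begin{equation}
\int_{Z_T}|R_{n,L}|\le\frac{C(T)}{L}\,. \label{R}
\end{equation}
The variation of $\ell_{n,L}$ in a collision is measured by
\begin{equation*}
\Theta^\pm_{n,L}(t,x,y,y_*):=\int_Y\big(\ell_{n,L}(t,x,z)-\ell_{n,L}(t,x,y)\big)_\pm\,b(dz;y,y_*)\,,
\end{equation*}
where $s_\pm:=\max\{\pm s,0\}$. The next lemma is the core of the proof.

\begin{lemma}\label{le2}
The quantity
\begin{align*}
\cE_T(L):=\sup_{n}\bigg\{ & \sup_{t\in[0,T]}\int_ZVq_{n,L}(t)+\int_{Z_T}\big(m|F_n|q_{n,L}+|R_{n,L}|\big) \\
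& +\int_{\Sigma_T}\big(\Theta^+_{n,L}+\Theta^-_{n,L}\big)J_n\bigg\}
\end{align*}
converges to zero as $L\to\infty$.
\end{lemma}

\begin{proof}
We drop the indices from $\ell_{n,L}$, $q_{n,L}$, and $\Theta^\pm_{n,L}$. We first estimate $\Theta^+$. Let $\varepsilon\in(0,1)$. By \eqref{l2} and \eqref{h3b}, for $b_\varepsilon(\cdot\,;y,y_*)$-a.e. $z$,
\begin{equation*}
f_n(y)\big(\ell(z)-\ell(y)\big)_+\le\frac{G(y)}{L\,G(z)}f_n(z)\le\frac{\Lambda_\varepsilon^5}{L}f_n(z)\,.
\end{equation*}
For fixed $(t,x,y_*)$, we deduce from \eqref{h3c} that
\begin{equation*}
\int_YK(y,y_*)f_n(y)\int_Y\big(\ell(z)-\ell(y)\big)_+b_\varepsilon(dz;y,y_*)\,dy\le\frac{\Lambda_\varepsilon^6}{L}\int_YK(z,y_*)f_n(z)\ dz\,.
\end{equation*}
We multiply this inequality by $f_n(y_*)/(1+N_n/n)$ and integrate with respect to $(t,x,y_*)$. Since $0\le\ell\le1$, the contribution of $b-b_\varepsilon$ to $\Theta^+$ is at most $\varepsilon D$ by \eqref{h3a}. Using Lemma~\ref{le1}, we arrive at
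\begin{equation*}
\int_{\Sigma_T}\Theta^+J_n\le\frac{\Lambda_\varepsilon^6}{L}\int_{\Sigma_T}J_n+\varepsilon\int_{\Sigma_T}DJ_n\le2\varrho\left(\frac{\Lambda_\varepsilon^6}{d_0L}+\varepsilon\right)\,.
\end{equation*}
Letting first $L\to\infty$ and then $\varepsilon\to0$ gives
\begin{equation}
\lim_{L\to\infty}\sup_n\int_{\Sigma_T}\Theta^+J_n=0\,. \label{plus}
\end{equation}

Next, $\ell$ vanishes outside $Y_n$, so that $\int_Y\ell\,Q_n(f_n)=\int_{Y^2}\zeta_\ell J_n$. Moreover, by \eqref{h2a},
\begin{equation*}
\zeta_\ell(y,y_*)=\Theta^+-\Theta^--\big(1-b(Y;y,y_*)\big)\ell(y)\le\Theta^+-\Theta^-\,.
\end{equation*}
Integrating \eqref{ren} over $Z_t$ and using \eqref{tr} and \eqref{R}, we obtain, for $t\in[0,T]$,
\begin{equation*}
\int_Zq(t)+\int_{\Sigma_t}\Theta^-J_n\le\int_Zf^{in}\,\ell_L\Big(\frac{f^{in}}{G}\Big)+\int_{\Sigma_T}\Theta^+J_n+\frac{C(T)}{L}\,.
\end{equation*}
By dominated convergence and \eqref{plus}, the right-hand side tends to zero as $L\to\infty$, uniformly in $n$. Finally, \eqref{VW}, \eqref{e1}, \eqref{e3}, and H\"older's inequality give
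\begin{equation*}
\int_ZVq(t)\le4\varrho^\gamma\left(\int_Zq(t)\right)^{1-\gamma}\,, \qquad \int_{Z_T}m|F_n|q\le\left(k_2\varrho\int_{Z_T}Vq\right)^{1/2}\,,
\end{equation*}
and the proof is complete.
\end{proof}

We do not know whether $(J_n)$ is uniformly integrable. The following lemma makes this unnecessary: in the weak formulation, $J_n$ may be replaced by
\begin{equation}
(1-\ell_{n,L}(y))J_n=K\tilde f_{n,L}f_{n,*}\,, \label{Jt}
\end{equation}
in which one of the two densities is bounded.

\begin{lemma}\label{le3}
Let $\phi\in C_c^1(Z)$ be supported in $\Omega\times Y_n$. For $t\in[0,T]$ and $L\ge1$,
\begin{equation*}
\left|\int_Z\phi\,[f_n(t)-f^{in}]-\int_{Z_t}(v\cdot\nabla_x\phi+F_n\cdot\nabla_v\phi)f_n-\int_{\Sigma_t}\zeta_\phi K\tilde f_{n,L}f_{n,*}\right|\le C(\phi,T)\,\cE_T(L)\,.
\end{equation*}
\end{lemma}

\begin{proof}
We again drop the indices $(n,L)$. By \eqref{app1} and \eqref{Jt}, the left-hand side is equal to $|\int_{\Sigma_t}\ell(y)\zeta_\phi J_n|$. Testing \eqref{ren} with $\phi$ gives
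\begin{equation*}
\int_{\Sigma_t}\zeta_{\phi\ell}J_n=\int_Z\phi\,[q(t)-q(0)]-\int_{Z_t}(v\cdot\nabla_x\phi+F_n\cdot\nabla_v\phi)q+\int_{Z_t}\phi R\,.
\end{equation*}
As $|v|$ and $1/m$ are bounded on the support of $\phi$, the modulus of the right-hand side is at most $C(\phi,T)\cE_T(L)$. It remains to observe that
\begin{equation*}
|\zeta_{\phi\ell}-\ell(y)\zeta_\phi|=\left|\int_Y\phi(z)\big(\ell(z)-\ell(y)\big)b(dz;y,y_*)\right|\le\|\phi\|_\infty(\Theta^++\Theta^-)\,. \qedhere
\end{equation*}
\end{proof}

\subsection{Compactness}

We use the following classical form of the velocity averaging lemma, see \cite[Chapter~1]{BGP00} and \cite{DLM91}.

\begin{lemma}\label{le4}
Let $(h_n)$ be bounded in $L^\infty((0,T)\times\Omega\times\R^3)$ and satisfy
\begin{equation*}
\partial_th_n+v\cdot\nabla_xh_n=\dv_vA_n+A_n'
\end{equation*}
in the sense of distributions, with $(A_n)$ and $(A_n')$ bounded in $L^1_{loc}$. Then, for each $\varphi\in C_c^\infty(\R^3)$, the sequence $\big(\int\varphi h_n\,dv\big)$ is relatively compact in $L^1((0,T)\times\cO)$.
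\end{lemma}

Indeed, after localization, the right-hand side is the image under the operator $(1-\Delta_{t,x})^{1/4}(1-\Delta_v)^{3/4}$ of a bounded sequence of $L^s$, for $s>1$ close to one. The averages are then bounded in a Besov space of positive order by \cite{DLM91}.

\begin{proposition}\label{pr2}
There are $f\ge0$, $U$, and a subsequence (not relabeled) such that, for all $T>0$, all $\cO$, and all $\varphi\in L^\infty(Y)$,
\begin{align}
Vf_n & \longrightarrow Vf && \text{in } C([0,T],L^1(\cO\times Y)_w)\,, \label{cv1}\\
\int_Y\varphi Vf_n\ dy & \longrightarrow\int_Y\varphi Vf\ dy && \text{in } L^1((0,T)\times\cO)\,, \label{cv2}\\
U_n & \longrightarrow U && \text{in } C([0,T],H_w)\,, \text{ in } L^2((0,T)\times\cO)\,, \text{ and a.e.}, \label{cv3}
\end{align}
and $\nabla U_n\rightharpoonup\nabla U$ in $L^2((0,T)\times\Omega)$.
\end{proposition}

\begin{proof}
By \eqref{tr}, $Vf_n\le e^LVG+Vq_{n,L}$. Since $VG\in L^1(\cO\times Y)$, Lemma~\ref{le2} and the Dunford--Pettis theorem show that the functions $Vf_n(t)$, $t\in[0,T]$, lie in a weakly compact subset of $L^1(\cO\times Y)$ which does not depend on $n$. Next, by \eqref{h1}, \eqref{e1}, \eqref{e3}, and \eqref{tr},
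\begin{equation}
\int_{\Omega\times Y^2}K\tilde f_{n,L}f_{n,*}\le Ce^L\,, \qquad \int_0^T\left(\int_Zm|F_n|f_n\right)^2dt\le C\,. \label{e4}
\end{equation}
For $\phi\in C_c^1(Z)$, $n$ large enough depending on $\phi$, and $s,t\in[0,T]$, Lemma~\ref{le3} then yields
\begin{equation*}
\left|\int_Z\phi\,[f_n(t)-f_n(s)]\right|\le C(\phi,T)\inf_{L\ge1}\Big\{\cE_T(L)+|t-s|^{1/2}+e^L|t-s|\Big\}\,.
\end{equation*}
The right-hand side tends to zero with $|t-s|$. The Arzel\`a--Ascoli theorem and a diagonal extraction give \eqref{cv1}.

To prove \eqref{cv2}, we fix $L$ and subtract \eqref{ren} from \eqref{app1}:
\begin{equation*}
\partial_tg_{n,L}+v\cdot\nabla_xg_{n,L}=-\dv_v(F_ng_{n,L})+(1-\ell_{n,L})Q_n(f_n)+R_{n,L}\,.
\end{equation*}
The functions $mF_ng_{n,L}$, $Q_n(f_n)$, and $R_{n,L}$ are bounded in $L^1(Z_T)$ by \eqref{e4}, \eqref{e2}, and \eqref{R}. For $\varphi_1\in C_c(\M)$, Lemma~\ref{le4} thus applies to $h_n=\int\varphi_1g_{n,L}\,dm$. Hence $\big(\int_Y\varphi_1(m)\varphi_2(v)g_{n,L}\,dy\big)_n$ is relatively compact in $L^1((0,T)\times\cO)$ for all $\varphi_2\in C_c^\infty(\R^3)$. The products $\varphi_1\varphi_2$ span a dense subspace of $L^1(Y,G\,dy)$, while $\varphi V\in L^1(Y,G\,dy)$ and $g_{n,L}\le e^LG$. Therefore $\big(\int_Y\varphi Vg_{n,L}\,dy\big)_n$ is relatively compact as well. Its terms are within distance $T\|\varphi\|_\infty\cE_T(L)$ of those of $\big(\int_Y\varphi Vf_n\,dy\big)_n$. Since $L$ is arbitrary, the latter sequence is relatively compact, and \eqref{cv1} identifies its limit.

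Finally, \eqref{app2}, \eqref{e1}, and \eqref{e4} show that, for each $j$, the derivative of $\int_\Omega U_n\cdot\psi_j$ is bounded in $L^2(0,T)$ uniformly in $n\ge j$. This gives convergence in $C([0,T],H_w)$ along a subsequence. The remaining statements follow from the bound in $L^2(0,T;H^1(\Omega))$ and Rellich's theorem.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{th1}]
By \eqref{tr} and a further diagonal extraction, there are functions $0\le\tilde f_L\le g_L\le f$ such that, for all $L$ and $T$,
\begin{equation}
\frac{g_{n,L}}{G}\overset{*}{\rightharpoonup}\frac{g_L}{G} \quad\text{ and }\quad \frac{\tilde f_{n,L}}{G}\overset{*}{\rightharpoonup}\frac{\tilde f_L}{G} \quad\text{ in } L^\infty(Z_T)\,. \label{cv4}
\end{equation}
Both $g_L$ and $\tilde f_L$ are non-decreasing in $L$, because $\ell_L$ is non-increasing in $L$. By \eqref{l1},
\begin{equation*}
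0\le f_n-\tilde f_{n,L}\le q_{n,L}+\frac{f_n}{L}+e^LG\,\frac{N_n}{n}\,,
\end{equation*}
so that $\int_{Z_T}(f-\tilde f_L)\le T(\cE_T(L)+\varrho/L)$. Consequently,
\begin{equation}
\tilde f_L\nearrow f \quad\text{ and }\quad g_L\nearrow f \quad\text{ a.e. as } L\to\infty\,. \label{cv5}
\end{equation}
We fix $t\in(0,T]$.

\smallskip
\noindent\textbf{Step~1: the drag force.} Let $j\ge1$. By \eqref{G} and \eqref{cv3},
\begin{equation*}
mF_nG\to mFG \quad\text{ and }\quad m\kappa\chi_n\min\{j,|U_n-v|^2\}G\to m\kappa\min\{j,|U-v|^2\}G
\end{equation*}
in $L^1((0,T)\times\cO\times Y)$. The second convergence, \eqref{cv4}, and $g_{n,L}\le f_n$ give
\begin{equation*}
\int_{(0,t)\times\cO\times Y}m\kappa\min\{j,|U-v|^2\}g_L\le\liminf_{n\to\infty}\int_0^t\cD_n\ ds\,.
\end{equation*}
By monotone convergence with respect to $j$, $L$, and $\cO$,
\begin{equation}
\int_{Z_t}m\kappa|U-v|^2f\le\liminf_{n\to\infty}\int_0^t\cD_n\ ds\,. \label{lsc1}
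\end{equation}
Also, $\int_ZWf(s)\le\varrho$ for all $s\ge0$ by \eqref{e1} and \eqref{cv1}. As in \eqref{e3}, it follows that $mFf\in L^1(Z_T)$.

The first convergence and \eqref{cv4} show that $mF_ng_{n,L}\rightharpoonup mFg_L$ in $L^1((0,T)\times\cO\times Y)$. Moreover, $mF_n(f_n-g_{n,L})$ has norm at most $\cE_T(L)$ in $L^1(Z_T)$, and $mF(f-g_L)\to0$ in $L^1(Z_T)$ by \eqref{cv5}. Letting $L\to\infty$, we conclude that
\begin{equation}
mF_nf_n\rightharpoonup mFf \quad\text{ in } L^1((0,T)\times\cO\times Y)\,. \label{cv6}
\end{equation}

\smallskip
\noindent\textbf{Step~2: the collision term.} Let $\Psi$ be a bounded Borel function on $Y^2$ and put
\begin{equation*}
\Xi_n(s,x,y):=\int_Y\Psi(y,y_*)K(y,y_*)(f_n-f)(s,x,y_*)\ dy_*\,.
\end{equation*}
For each $y$, the norm of $\Xi_n(\cdot,\cdot,y)$ in $L^1((0,T)\times\cO)$ tends to zero by \eqref{h1} and \eqref{cv2}, and it is bounded by $CT\|\Psi\|_\infty V(y)$. Since $VG\in L^1(Y)$, dominated convergence gives $G\,\Xi_n\to0$ in $L^1((0,T)\times\cO\times Y)$. Together with \eqref{tr} and \eqref{cv4}, this shows that
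\begin{equation}
\lim_{n\to\infty}\int_{\Sigma_t}\theta\,\Psi K\tilde f_{n,L}f_{n,*}=\int_{\Sigma_t}\theta\,\Psi K\tilde f_Lf_* \label{cv7}
\end{equation}
for each $\theta\in C_c(\Omega)$. We first choose $\Psi=\min\{j,D\}$ and $0\le\theta\le1$. The left-hand side of \eqref{cv7} is then at most $2\varrho$ by \eqref{e1} and \eqref{Jt}. By \eqref{cv5} and monotone convergence with respect to $j$, $L$, $\theta$, and $t$,
\begin{equation*}
\int_{\Sigma_\infty}DKff_*\le2\varrho\,.
\end{equation*}
In view of \eqref{h2b}, this completes the proof of (a). In particular, $Kff_*\in L^1(\Sigma_\infty)$.

\smallskip
\noindent\textbf{Step~3: conclusion.} Let $\phi(x,y)=\theta(x)\varphi(y)$ with $\theta\in C_c^1(\Omega)$ and $\varphi\in C_c^1(Y)$. Then $\zeta_\phi=\theta\zeta_\varphi$ and $|\zeta_\varphi|\le2\|\varphi\|_\infty$. We let $n\to\infty$ in Lemma~\ref{le3}, using \eqref{cv1}, \eqref{cv6}, and \eqref{cv7} with $\Psi=\zeta_\varphi$, and find
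\begin{equation*}
\left|\int_Z\phi\,[f(t)-f^{in}]-\int_{Z_t}(v\cdot\nabla_x\phi+F\cdot\nabla_v\phi)f-\int_{\Sigma_t}\zeta_\phi K\tilde f_Lf_*\right|\le C(\phi,T)\,\cE_T(L)\,.
\end{equation*}
We next let $L\to\infty$ with the help of Lemma~\ref{le2}, \eqref{cv5}, and the integrability of $Kff_*$. This gives \eqref{a3} for such products, and then for all $\phi\in C_c^1(Z)$ by density.

Similarly, \eqref{app2}, Proposition~\ref{pr2}, and \eqref{cv6} give \eqref{a4} for each $\psi_j$. All terms of \eqref{a4} are continuous in $\psi$ for the $H^3$-norm, as $H^3(\Omega)\subset W^{1,\infty}(\Omega)$, so that \eqref{a4} holds for all $\psi\in\mathcal{V}$. Finally, (b) follows from Lemma~\ref{le1}, Proposition~\ref{pr2}, \eqref{lsc1}, and weak lower semicontinuity.
\end{proof}

\section{Existence: spherical particles}\label{sec3}

We now work under the assumptions of Theorem~\ref{th2}. Clearly \eqref{h1} holds, and so does \eqref{cons}, since $\int\xi B(d\xi)=1$ and $|u'|\le|u|$. Note also that $1<\beta_0\le\beta_{-\alpha}<\infty$. We start with the domination property.

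\begin{lemma}\label{le5}
Property \eqref{h2a} holds, and there are $a\ge1$ and $d_0>0$ such that
\begin{equation}
D\ge d_0\,[1+\log(1+\eta)] \quad\text{ in } Y^2\,. \label{Dlow}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bhs} and \eqref{c3}, $b(Y;y,y_*)=1-\vartheta[\bar E-(\beta_0-1)\bar S]\le1$.

Let $m_-:=\min\{m,m_*\}$. Coalescence lowers the sum of the masses to the power $-\alpha$ by at least $m_-^{-\alpha}$, while shattering raises it by $(\beta_{-\alpha}-1)m_-^{-\alpha}$. Hence
\begin{equation*}
D\ge a\big[\bar E-(\beta_0-1)\bar S\big]+\big[\bar E-(\beta_{-\alpha}-1)\bar S\big]m_-^{-\alpha}+I\,.
\end{equation*}
The first bracket is at least $\delta\bar E$ by \eqref{c3}. So is the second one when $m_-\le\delta$, by \eqref{c4}. When $m_->\delta$, it follows from \eqref{c3} that
\begin{equation*}
(\beta_{-\alpha}-1)\bar Sm_-^{-\alpha}\le c_0\bar E\,, \qquad c_0:=\frac{\beta_{-\alpha}-1}{(\beta_0-1)\delta^\alpha}\,.
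\end{equation*}
With $a:=1+c_0/\delta$, we obtain in both cases
\begin{equation*}
D\ge\delta\bar E\,(1+m_-^{-\alpha})+I\,.
\end{equation*}
Since $\alpha>1$ and $m_-\le2\mu$, we have $1+m_-^{-\alpha}\ge\max\{1,1/m_-\}\ge1/(2\min\{1,\mu\})$. Thus $D\ge\delta^2/2$ for $\eta\le\eta_0$ by \eqref{c1}, while $D\ge\delta\log(1+\eta)$ for $\eta>\eta_0$ by \eqref{c2}. This proves \eqref{Dlow}.
\end{proof}

We next show that rebounds do not concentrate velocities. Given $\tau\in(0,1)$, we discard the nearly head-on collisions and keep only the parameters in
\begin{equation*}
\Gamma_\tau:=\{\omega\in\mathbb{S}^2:\ (u\cdot\omega)^2\le(1-\tau)|u|^2\} \ \text{ for (R1)}\,, \qquad \Gamma_\tau:=[\tau,1) \ \text{ for (R2)}\,.
\end{equation*}
Setting $k_0:=1$ for (R1), we have $P(\Gamma_\tau)\ge1-k_0\tau$ in both cases.

\begin{lemma}\label{le6}
For all $m\in\M$, $y_*\in Y$, and Borel functions $\varphi\ge0$ on $\R^3$,
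\begin{equation}
\int_{\R^3}|u|\int_{\Gamma_\tau}\varphi(v'-v_*)\,P(d\omega)\,dv\le\frac{k_0}{\tau^4}\int_{\R^3}|w|\varphi(w)\ dw\,. \label{cov}
\end{equation}
\end{lemma}

\begin{proof}
We have $v'-v_*=(mu+m_*u')/(m+m_*)$.

\noindent\textbf{Case (R2).} Here $v'-v_*=\lambda u$ with $\lambda=(m+\omega m_*)/(m+m_*)\ge\tau$. We bound $P(d\omega)$ by $k_0\,d\omega$ and substitute $w=\lambda u$ at fixed $\omega$.

\noindent\textbf{Case (R1).} Both sides of \eqref{cov} are unchanged when $\varphi$ is composed with a rotation. Averaging over rotations, we may assume that $\varphi(w)=\varphi_0(|w|^2)$. For fixed $\omega$, we write $u=s\omega+u_\perp$ with $s\in\R$ and $u_\perp\cdot\omega=0$, and we set $\lambda:=|u_\perp|^2$. The component of $v'-v_*$ orthogonal to $\omega$ is $u_\perp$. Therefore $|v'-v_*|^2=\lambda+c(s)$, where $c(s)\ge0$ depends only on $(m,m_*,s)$. In addition, $\omega\in\Gamma_\tau$ implies $\tau s^2\le\lambda\le\lambda+c(s)$. Since $|u|P(d\omega)=|s|\,d\omega/(2\pi)$ and the image of $du_\perp$ is $\pi\,d\lambda$, the left-hand side of \eqref{cov} is at most
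\begin{align*}
& 2\pi\int_\R|s|\int_0^\infty\mathbf{1}_{\{\tau s^2\le\lambda+c(s)\}}\,\varphi_0(\lambda+c(s))\ d\lambda ds \\
& \qquad \le2\pi\int_0^\infty\varphi_0(\lambda)\int_{\{\tau s^2\le\lambda\}}|s|\ dsd\lambda=\frac{2\pi}{\tau}\int_0^\infty\lambda\varphi_0(\lambda)\ d\lambda=\frac1\tau\int_{\R^3}|w|\varphi(w)\ dw\,. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Lemma~\ref{le5}, only \eqref{h3} is left to check. For $\tau\in(0,1)$, we define a kernel $b^\tau\le b$ as follows. If $\eta>1/\tau$, then $b^\tau:=0$. If $\eta\le1/\tau$, then $b^\tau$ is given by \eqref{bhs} with the integrations restricted to $\omega\in\Gamma_\tau$ and $\xi\ge\tau$. By \eqref{h2a} and \eqref{Dlow},
\begin{align*}
(b-b^\tau)(Y;y,y_*) & \le\mathbf{1}_{\{\eta>1/\tau\}}+\beta_0k_0\tau+B((0,\tau)) \\
& \le\left[\frac{1}{\log(1+1/\tau)}+\beta_0k_0\tau+B((0,\tau))\right]\frac{D}{d_0}\,.
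\end{align*}
Given $\varepsilon\in(0,1)$, we may thus fix $\tau$ so small that $b_\varepsilon:=b^\tau$ satisfies \eqref{h3a}.

The measure $b^\tau(\cdot\,;y,y_*)$ is carried by states $z$ with mass in $[\tau m,2m]$ and velocity $\tilde v$ equal to $v'$ or $v_c$. In both cases $|\tilde v-v|\le2m_*|u|/(m+m_*)$, so that $m|\tilde v-v|^2\le4\eta\le4/\tau$. Hence
\begin{equation*}
W(z)\le a+(\tau m)^{-\alpha}+2m+4m|v|^2+\frac{16}{\tau}\le20\,\tau^{-\alpha}W(y)\,,
\end{equation*}
which is \eqref{h3b}.

To prove \eqref{h3c}, we fix $y_*$ and $A$ and estimate separately the contributions of the three terms of \eqref{bhs} to $\int_YK(y,y_*)b^\tau(A;y,y_*)\,dy$, bounding the probabilities by one. Let $\mathcal{K}:=\int_AK(z,y_*)\,dz$.
\begin{itemize}
\item The coalescence term involves only masses $m\ge m_*$, for which $w:=v_c-v_*=\lambda u$ with $\lambda=m/(m+m_*)\ge1/2$. Thus $|u|\,du\le16|w|\,dw$. The cross-section $(m^{1/3}+m_*^{1/3})^2$ increases when $m$ is replaced by $m+m_*$, and this translation preserves the measure $dm$. The contribution is at most $16\,\mathcal{K}$.
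\item For the rebound term, we apply Lemma~\ref{le6} with $\varphi(w)=\mathbf{1}_A(m,v_*+w)$ for each $m$. The contribution is at most $k_0\tau^{-4}\mathcal{K}$.
\item The shattering term is present only when $\M=(0,\infty)$ and involves only masses $m\le m_*$, for which
\begin{equation*}
\big(m^{1/3}+m_*^{1/3}\big)^2\le4\big((\xi m)^{1/3}+m_*^{1/3}\big)^2\,.
\end{equation*}
For each $\xi\ge\tau$, we apply Lemma~\ref{le6} with $\varphi(w)=\mathbf{1}_A(\xi m,v_*+w)$ and then take $\xi m$ as the new mass variable. After integration with respect to $B$, the contribution is at most $4\beta_0k_0\tau^{-5}\mathcal{K}$.
\end{itemize}
This proves \eqref{h3c}, and Theorem~\ref{th1} applies.
\end{proof}

\end{document}
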